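\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title{Distinction of generic representations and the dual group of a homogeneous space}
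\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be any algebraic subgroup of a quasi-split $p$-adic group $G$. We give a condition on the generic $H$ orbit in the flag variety under which every generic irreducible representation of $G$ with the right central character is $H$-distinguished, up to conjugation by the adjoint group. The multiplicity is infinite. We deduce that, for reductive pairs with no common simple factor, the Gan--Gross--Prasad pairs are the only source of further obstructions to the branching of generic representations. In the opposite direction, we exhibit a symmetric space and a discrete parameter into its dual group whose packet has no distinguished member on any pure inner form.
\end{abstract}

\section{Introduction}

Let $G$ be a $p$-adic reductive group, $H$ a subgroup and $X=G/H$. The relative Langlands program aims to describe the $H$-distinguished representations of $G$, those with $\Hom_H(\pi,\mathbb{C})\neq0$, by means of a dual group $G_X^\vee$. Its prediction has two halves. A representation in $L^2(X)$ should have a parameter that factors through $G_X^\vee$. Conversely, such a parameter should give a distinguished representation. This paper is about the second half, which we call \emph{sufficiency}.

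Shtotland \cite{Sh} proved sufficiency for the Steinberg parameter on split symmetric spaces. His construction starts from a closed Borel orbit with a property called fullness. We show that fullness of the \emph{generic} orbit gives invariant functionals on all generic representations at once. There is no restriction on the depth of the representation, on the residual characteristic or on the structure of $H$.

Spaces with this property are never spherical. For symmetric spaces we show that sufficiency is false in general.

\subsection{Main results}

Let $F$ be a finite extension of $\mathbb{Q}_p$. Let $\G$ be a connected reductive $F$-group which is not a torus, and let $\HH\subset\G$ be an algebraic $F$-subgroup. We write $G,H$ for the $F$-points and $\g,\h$ for the Lie algebras. Put $Z=H\cap Z(\G)(F)$. For $a\in\G_{ad}(F)$ we denote by $\pi^a$ the twist of $\pi$ by conjugation by $a$.

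For a character $\omega$ of $Z$, the compactly induced representation $\ind_Z^H\omega$ is the regular representation of $H$ with central character $\omega$. Let $R_\omega$ be the direct sum of a countably infinite number of copies of it.

Let $\B$ be the variety of Borel subalgebras of $\g$ over $\bar F$. For $\bb\in\B$ and a simple root $\alpha$, let $\pp_\alpha\supset\bb$ be the corresponding parabolic subalgebra, of dimension $\dim\bb+1$.

\begin{defn}\label{def full}
We call $\bb$, or its $\HH$ orbit, \emph{full} if $\h\cap\pp_\alpha=\h\cap\bb$ for every simple root $\alpha$. We call $X$ \emph{totally non-spherical} if the full points are dense in $\B$.
\end{defn}

For closed orbits of a symmetric subgroup this is the fullness of \cite{Sh}. To explain the second term, consider the parabolic subgroup of $\G$ which fixes every rational function on $X$ that is invariant under a given Borel subgroup. It is $\G$ when $X$ is spherical, and it is the Borel subgroup itself when $X$ is totally non-spherical.

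\begin{theorem}\label{main}
Assume that $\G$ is quasi-split and that $X$ is totally non-spherical. Let $\pi$ be a generic irreducible representation of $G$, and let $\omega$ be the character by which $Z$ acts on it. There is $a\in\G_{ad}(F)$ for which the following hold.
\begin{enumerate}
\item $R_\omega$ is a direct summand of $\pi^a|_H$.
\item $\dim\Hom_H(\pi^a,\sigma)=\infty$ for every non-zero smooth representation $\sigma$ of $H$ on which $Z$ acts by $\omega$. In particular, $\pi^a$ is $H$-distinguished if and only if $\omega=1$.
\item If $\pi$ is tempered and $\omega=1$, then $\pi^a$ lies in the support of $L^2(X)$. If moreover $\pi$ is square integrable on $G/Z$, then $\pi^a$ embeds in $L^2(X)$ with infinite multiplicity.
\end{enumerate}
\end{theorem}

The element $a$ only adjusts the Whittaker datum. It is not needed when $\G$ is adjoint or a general linear group, or when $\pi$ is the Steinberg representation.

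For reductive $\HH$ the hypothesis follows from an inequality between dimensions of orbits (Proposition \ref{criterion}). For branching problems we determine exactly when it holds.

\begin{defn}\label{def exceptional}
Let $\HH$ be reductive. Let $\bar\g$ be $\g\otimes\bar F$ modulo its center, and let $\bar\h$ be the image of $\h\otimes\bar F$. We call $(\G,\HH)$ \emph{exceptional} if $(\bar\g,\bar\h)$ has a direct factor isomorphic to one of
$$(\mathfrak{s},\mathfrak{s})\ \ (\mathfrak{s}\text{ simple}),\qquad(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)\ \ (n\geq1),\qquad(\mathfrak{so}_{n+1},\mathfrak{so}_n)\ \ (n\geq3).$$
\end{defn}

\begin{theorem}\label{branching}
Let $\HH\subset\G$ be connected quasi-split reductive groups, and assume that the pair is not exceptional. Let $\pi$ and $\sigma$ be generic irreducible representations of $G$ and $H$ on which $Z$ acts by the same character. Then there are $a\in\G_{ad}(F)$ and $b\in\HH_{ad}(F)$ such that
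$$\dim\Hom_H(\pi^a,\sigma^b)=\infty.$$
\end{theorem}

None of the three families can be removed from Definition \ref{def exceptional}. The first is governed by Schur's lemma. The other two are the Gan--Gross--Prasad pairs of corank one, for which multiplicities are at most one and non-vanishing depends on root numbers \cite{AGRS,GGP}.

There is a similar statement for Galois periods.

\begin{cor}\label{galois}
Let $\HH$ be a connected quasi-split reductive group, not a torus, and let $E/F$ be a field extension of degree $d\geq3$. If $d=3$, assume that $\HH$ has no factor of type $A_1$. Let $\pi$ be a generic irreducible representation of $\HH(E)$ which is trivial on the center of $\HH(F)$. Then $\dim\Hom_{\HH(F)}(\pi^a,\mathbb{C})=\infty$ for some $a\in\HH_{ad}(E)$.
\end{cor}

In the excluded cubic case there is again a root number obstruction \cite{Pr92}.

If $\G$ is split and acts faithfully on a totally non-spherical $X$, then $G_X^\vee=G^\vee$ (Remark \ref{dual group}). Thus Theorem \ref{main} gives sufficiency on $X$ for every tempered $L$-packet with a generic member, which conjecturally means every tempered $L$-packet. Symmetric spaces behave differently.

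\begin{theorem}\label{counter}
Let $E/F$ be a quadratic extension, $\G=PGL_4$ and $\HH=(\mathrm{Res}_{E/F}GL_2)/\mathbb{G}_m$, so that $G_X^\vee=Sp_4\subset SL_4$. There is a discrete parameter into $G_X^\vee$ whose $L$-packet has no distinguished member on any pure inner form of $X$.
\end{theorem}

This contradicts the non-vanishing assertion in Conjecture 16.5.1 of Sakellaridis and Venkatesh \cite{SV}. It does not affect the other half of their conjecture. The group $\HH$ in the example is not split, and we do not settle sufficiency for split symmetric spaces.

\subsection{Methods of proof}

Identify $\g$ with its dual, and let $\h^\perp\subset\g$ be the annihilator of $\h$. A Borel subalgebra is full exactly when it contains a regular nilpotent element $\xi\in\h^\perp$. The proof of Theorem \ref{main} has two steps.

First, suppose that $H/Z$ acts properly and freely near $\xi$. We use the local character expansion to find vectors in $\pi$ which oscillate with frequency close to a large multiple of $\xi$. Their matrix coefficients have compact support on $H/Z$, and they split off copies of the regular representation. This step applies to non-generic representations as well (Theorem \ref{stable implies summand}).

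Second, we show that the action is proper if the Borel subalgebra of $\xi$ is in general position. Properness can fail only inside parabolic subalgebras which are limits of sequences in $H$. We differentiate a Cartan decomposition over a field of Laurent series to show that these limits miss the generic flag.

For Theorem \ref{branching}, a dimension count reduces us to pairs in which some element of $\h$ acts on $\g/\h$ with rank at most two. We classify these directly. Theorem \ref{counter} is a short calculation with two orbits.

\subsection{Related works}

Distinction of the Steinberg representation by symmetric subgroups is studied in \cite{BP18,WZo,Sh}. Prasad \cite{Pr19} gave a necessary condition for a symmetric space to distinguish a generic representation. Gourevitch and Sayag \cite{GS} relate the nilpotent elements of $\h^\perp$ to the Whittaker quotients of the Schwartz space of $X$. This leads to the existence of some distinguished representation, whereas in Theorem \ref{main} the representation is prescribed.

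Sufficiency for all tempered parameters is known for particular spherical varieties with $G_X^\vee=G^\vee$, by local trace formulas; see Waldspurger \cite{Wa}, Beuzart-Plessis \cite{BP16}, and Wan and Zhang \cite{WZh}. Liu and Prasad \cite{LP} conjecture which characters of a unipotent subgroup occur in a generic representation, and prove their conjecture for $GL_n$ and for the Steinberg representation. Theorem \ref{main} gives it whenever the quotient is totally non-spherical. Aizenbud and Gourevitch \cite{AG} use nilpotent elements of $\h^\perp$ to bound multiplicities from above. The list in Definition \ref{def exceptional} is also Kr\"amer's list of multiplicity free pairs \cite{Kr}.

The idea of our first step is not new. The oscillating vectors go back to Howe \cite{Ho}, Rodier \cite{Ro}, and M{\oe}glin and Waldspurger \cite{MW}. The use of stability to control their matrix coefficients on a subgroup is taken from Nelson and Venkatesh \cite{NV}. The compactification in the second step is that of De Concini and Procesi \cite{DP}. The vanishing in Theorem \ref{counter} can also be read from Suzuki's classification of standard modules with twisted linear periods \cite{Su}. We have not seen its consequence for the conjecture stated.

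\subsection{Structure of the paper}

Section \ref{s2} recalls the local character expansion. Section \ref{s3} constructs invariant functionals from stable points. Section \ref{s4} produces stable points and proves the first two parts of Theorem \ref{main}. Section \ref{s5} proves Theorem \ref{branching} and Corollary \ref{galois}. Section \ref{s6} treats $L^2(X)$ and the dual group, and proves Theorem \ref{counter}.

\section{Generic representations and the character expansion}\label{s2}

Fix a non-degenerate invariant symmetric form $\langle\,,\rangle$ on $\g$ and a non-trivial character $\psi$ of $F$. For a lattice $\Lambda\subset\g$ put $\Lambda^*=\{\eta\in\g:\psi(\langle\eta,\Lambda\rangle)=1\}$.

\subsection{Small subgroups and their characters}

Embed $\G$ in a general linear group and let $L$ be the set of integral matrices in $\g$. Put $L_k=p^kL$ and $M=L^*$. Then $[L_k,L_l]\subset L_{k+l}$ and $L_k^*=p^{-k}M$.

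There is $k_0\geq2$ with the following properties. For $k\geq k_0$, the set $K_k=\exp L_k$ is a compact open subgroup of $G$, normal in $K_{k_0}$. We have $H\cap K_k=\exp(\h\cap L_k)$, and $\exp$ carries Haar measure to Haar measure. For $x,y\in L_{k_0}$,
\begin{equation}\label{BCH}
\log(e^xe^y)=x+y+\sum_{j\geq2}p^{1-j}\Phi_j(x,y),
\end{equation}
where $\Phi_j$ is a $\mathbb{Z}_p$-linear combination of brackets of length $j$ (see \cite[Chapter II, \S8]{Bo}). Hence for $\eta\in p^{1-2k}M$ the formula
$$\chi_\eta(\exp x)=\psi(\langle\eta,x\rangle)$$
defines a character of $K_k$.

Let $\theta,\theta'$ be characters of compact open subgroups $D,D'$. We say that $g\in G$ \emph{intertwines $\theta$ with $\theta'$} if $\theta(x)=\theta'(g^{-1}xg)$ for all $x\in D\cap gD'g^{-1}$. This holds whenever $\check v(\pi(g)v)\neq0$ for a $\theta'$-eigenvector $v$ in a representation $\pi$ and a $\theta^{-1}$-eigenvector $\check v$ in its contragredient.

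\begin{prop}\label{intertwining}
If $g$ intertwines the character $\chi_\eta$ of $K_k$ with the character $\chi_{\eta'}$ of $K_l$, then $\eta+p^{-k}M$ meets $\Ad(g)(\eta'+p^{-l}M)$.
\end{prop}

\begin{proof}
The element $\eta-\Ad(g)\eta'$ lies in $(L_k\cap\Ad(g)L_l)^*=L_k^*+\Ad(g)L_l^*$.
\end{proof}

\subsection{The local character expansion}

There are finitely many nilpotent $G$ orbits $\OO\subset\g$. Each is stable under multiplication by squares in $F^\times$ and carries an invariant measure $\mu_\OO$.

\begin{theorem}[\cite{Ho}, \cite{HC}]\label{LCE}
Let $\pi$ be an irreducible representation of $G$ with character $\Theta_\pi$. There are constants $c_\OO(\pi)$ such that for every sufficiently small lattice $\Lambda\subset\g$ and every $\eta\in\g$,
$$\frac{1}{\mathrm{vol}(\Lambda)}\int_\Lambda\Theta_\pi(\exp x)\,\psi(-\langle\eta,x\rangle)\,dx=\sum_\OO c_\OO(\pi)\,\mu_\OO(\eta+\Lambda^*).$$
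\end{theorem}

A \emph{maximal orbit of $\pi$} is an orbit $\OO$ with $c_\OO(\pi)\neq0$ which is not in the closure of another such orbit.

\begin{theorem}[\cite{Ro}, \cite{MW}, and \cite{Va} for $p=2$]\label{Rodier}
Let $\G$ be quasi-split. An irreducible representation $\pi$ is generic if and only if $c_\OO(\pi)\neq0$ for some regular nilpotent orbit $\OO$.
\end{theorem}

We also use three standard facts about regular nilpotent elements. Each lies in a unique Borel subalgebra. The centralizer of each is the product of $Z(\G)$ and a unipotent group. Those in $\g$ form a single $\G_{ad}(F)$ orbit.

\section{Distinction and stable points}\label{s3}

This section turns a geometric property of the action of $H$ on $\g$ into a statement about restriction to $H$. Here $\G$ need not be quasi-split. Call a subset of $H$ \emph{bounded} if its image in $H/Z$ is relatively compact.

\begin{defn}\label{def stable}
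A non-zero element $\xi\in\g$ is \emph{$H$-stable} if:
\begin{enumerate}
\item It has a neighborhood $\Omega$ such that $\{h\in H:\Ad(h)\Omega\cap A\neq\varnothing\}$ is bounded for every compact $A\subset\g$.
\item Its stabilizer in $H$ is $Z$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{stable implies summand}
Let $\pi$ be an irreducible representation of $G$ on which $Z$ acts by $\omega$. Assume that a maximal orbit of $\pi$ contains an $H$-stable element $\xi\in\h^\perp$. Then $R_\omega$ is a direct summand of $\pi|_H$.
\end{theorem}

The proof rests on the following construction.

\begin{prop}\label{types}
Under the assumptions of Theorem \ref{stable implies summand}, there are compact open subgroups $D_j\subset G$ with characters $\theta_j$, for $j\geq1$, such that:
\begin{enumerate}
\item $\theta_j$ occurs in $\pi|_{D_j}$.
\item $D_j\cap H\subset K_{k_0+j}$, and $\theta_j$ is trivial on $D_j\cap H$.
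\item If $h\in H$ intertwines $\theta_j$ with $\theta_i$, then $i=j$ and $h\in Z(D_j\cap H)$.
\item Fix $l\geq k_0$. The set of $h\in H$ that intertwine $\theta_j$ with the trivial character of $K_l$ is bounded for all $j$, and is empty for large $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $k,l_0\geq k_0$. We construct one pair $(D,\theta)$ with the following properties. It satisfies (1), it satisfies (2) with $K_k$ in place of $K_{k_0+j}$, and it satisfies (3) against itself. The set in (4) is bounded for every $l$ and is empty for $l=l_0$.

This suffices. Indeed, choose the $j$-th pair with $k=k_0+j$, and with $l_0\geq j$ so large that $K_{l_0}\subset\ker\theta_i$ for all $i<j$. Then (4) holds. For $i<j$, no element of $H$ intertwines $\theta_j$ with $\theta_i$. Taking inverses, none intertwines $\theta_i$ with $\theta_j$.

\textbf{Choice of a neighborhood.} We claim that all points near $\xi$ have stabilizer $Z$. Otherwise there are $\eta_s\to\xi$ and $h_s\in H\setminus Z$ with $h_s$ fixing $\eta_s$. By stability, a subsequence of $h_s$ tends to $1$ in $H/Z$. So we may take $h_s=\exp x_s$ with $x_s\in\h$ tending to $0$. Since $e^{\ad x_s}-1$ is $\ad x_s$ times an invertible operator commuting with it, we get $[x_s,\eta_s]=0$. The centralizer of $\xi$ in $\h$ is $\mathrm{Lie}\,Z$, and by semicontinuity the same holds for $\eta_s$ when $s$ is large. Thus $h_s\in Z$, a contradiction.

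Let $\OO_0$ be the orbit of $\xi$. Multiplying by an even power of $p$, we may assume $\xi\in M$. For $m\geq k$ put
$$\Omega=\xi+p^{m-1}M,\qquad C=H\cap K_m.$$
Fix $m$ so large that:
\begin{itemize}
\item Theorem \ref{LCE} holds for all lattices in $L_m$.
\item $\Omega$ is as in Definition \ref{def stable}, $0\notin\Omega$, and all points of $\Omega$ have stabilizer $Z$.
\item $\Omega$ meets no orbit $\OO\neq\OO_0$ with $c_\OO(\pi)\neq0$.
\end{itemize}

There is $e\geq m$ such that for all $\eta\in\Omega$ and $h\in H$,
\begin{equation}\label{slice}
\Ad(h)(\eta+p^eM)\cap(\eta+p^eM)\neq\varnothing\quad\Longrightarrow\quad h\in ZC.
\end{equation}
If not, take a counterexample $h_e$ for each $e$. The $h_e$ are bounded, and any limit point of them in $H/Z$ fixes a point of the compact set $\Omega$. So they tend to $1$ in $H/Z$, which is impossible as $ZC$ is open.

\textbf{A vector fixed by $C$.} Let $n$ be large, with $N=n+m-1$ even. Put
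$$\Lambda=(\h\cap L_m)+L_n,\qquad\eta=p^{-N}\xi\in\OO_0.$$
We have $[\Lambda,\Lambda]\subset p^m\Lambda$. By \eqref{BCH}, $\log(e^xe^y)\in x+y+p^{m-1}\Lambda$ for $x,y\in\Lambda$. So $J=\exp\Lambda$ is a group, and it contains $C$ and $K_n$. Since $\xi\in\h^\perp\cap M$, we have $\eta\in(p^{m-1}\Lambda)^*$. Therefore $\chi_\eta$ defines a character of $J$ which is trivial on $C$.

The multiplicity of this character in $\pi$ is given by Theorem \ref{LCE}. As
$$\eta+\Lambda^*\subset\eta+p^{-n}M=p^{-N}\Omega,$$
it equals $c_{\OO_0}(\pi)\mu_{\OO_0}(\eta+\Lambda^*)$, which is not zero. We obtain a non-zero vector $u\in\pi$, fixed by $C$, on which $K_n$ acts by $\chi_\eta$.

\textbf{The pair $(D,\theta)$.} Put $r=N-e$. For large $n$ we have $m\leq r\leq n$ and $N\leq2r-1$. Then $\chi_{\eta'}$ is a character of $K_r$ for every $\eta'\in p^{-N}\Omega$. These characters extend $\chi_\eta|_{K_n}$, and there are $[K_r:K_n]$ of them. So they exhaust $\ind_{K_n}^{K_r}\chi_\eta$, and $u$ is a sum of eigenvectors for them. Let $u'$ be a non-zero term, with character $\chi_{\eta'}$.

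The group $C$ normalizes $K_r$. Let $C'\subset C$ be the stabilizer of $\chi_{\eta'}$. It contains $H\cap K_r$, and it fixes $u'$ because it fixes $u$. Thus $D=C'K_r$ acts on $u'$ by a character $\theta$, and $D\cap H=C'$. This gives (1) and (2).

Suppose that $h\in H$ intertwines $\theta$ with itself. By Proposition \ref{intertwining}, the set $p^N\eta'+p^eM$ meets its image under $\Ad(h)$. By \eqref{slice}, $h\in ZC$. Then $h$ normalizes $K_r$, so it fixes $\chi_{\eta'}$ and lies in $ZC'$. This gives (3).

Suppose that $h\in H$ intertwines $\theta$ with the trivial character of $K_l$. By Proposition \ref{intertwining},
$$\Ad(h^{-1})\Omega\cap p^{N-l}M\neq\varnothing.$$
Such $h$ form a bounded set. By the first condition of Definition \ref{def stable}, the set $\Ad(H)\Omega$ is closed. It does not contain $0$, so for $l=l_0$ and $n$ large there is no such $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable implies summand}]
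Enlarge $k_0$ so that $\omega$ is trivial on $Z\cap K_{k_0}$. Put $C_j=H\cap K_{k_0+j}$, and extend $\omega$ to $ZC_1$ trivially on $C_1$. Let
$$P_j=\ind_{Z(D_j\cap H)}^H\omega,$$
and let $f_j\in P_j$ be the function supported on $Z(D_j\cap H)$ with $f_j(1)=1$.

Choose a $\theta_j$-eigenvector $u_j\in\pi$ and a $\theta_j^{-1}$-eigenvector $\check u_j$ in the contragredient with $\check u_j(u_j)=1$. By Frobenius reciprocity there is an $H$-map $S:\bigoplus_jP_j\to\pi$ with $Sf_j=u_j$. In the other direction define
$$(T_jv)(h)=\check u_j(\pi(h)v),\qquad v\in\pi,\ h\in H.$$
Every $v$ is fixed by some $K_l$. By parts (2) and (4) of Proposition \ref{types}, $T_jv$ lies in $P_j$ and vanishes for large $j$. So $T=(T_j)$ is an $H$-map $\pi\to\bigoplus_jP_j$. By part (3), $Tu_j=f_j$. Hence $TS$ is the identity, and $\bigoplus_jP_j$ is a direct summand of $\pi|_H$.

Since $D_j\cap H$ has finite index in $C_j$, the representation $\ind_{ZC_j}^H\omega$ is a direct summand of $P_j$. Let $\tau$ run over the irreducible smooth representations of $ZC_1$ on which $Z$ acts by $\omega$. Then
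$$\ind_Z^H\omega=\bigoplus_\tau(\ind_{ZC_1}^H\tau)^{\oplus\dim\tau},$$
and $\ind_{ZC_j}^H\omega$ is the same sum taken over those $\tau$ which are trivial on $C_j$. Every $\tau$ is trivial on $C_j$ for all large $j$. Therefore $\bigoplus_j\ind_{ZC_j}^H\omega\cong R_\omega$.
\end{proof}

\section{Stable points in the totally non-spherical case}\label{s4}

We now find the point $\xi$ required by Theorem \ref{stable implies summand}.

\begin{theorem}\label{stable exists}
If $\G$ is quasi-split and $X$ is totally non-spherical, then $\h^\perp$ contains an $H$-stable regular nilpotent element.
\end{theorem}

We begin by restating fullness.

\begin{prop}\label{full regular}
A Borel subalgebra $\bb$ with nilradical $\n$ is full if and only if $\n\cap\h^\perp$ contains a regular nilpotent element.
\end{prop}

\begin{proof}
We have $\n=\bb^\perp$, and the non-regular elements of $\n$ form the union of the hyperplanes $\pp_\alpha^\perp$. So $\n\cap\h^\perp$ contains a regular element if and only if $(\h+\pp_\alpha)^\perp\neq(\h+\bb)^\perp$ for all $\alpha$. By counting dimensions, this means $\h\cap\pp_\alpha=\h\cap\bb$.
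\end{proof}

Next we describe how $\HH$ goes to infinity. Let $Y$ be the Zariski closure of the set of graphs of the maps $\Ad(h)$, $h\in\HH$, in the Grassmannian of $\g\oplus\g$. For $\Gamma\in Y$ let $\pp_\Gamma$ be its projection to the first factor. Put
$$\partial Y=\{\Gamma\in Y:\pp_\Gamma\neq\g\},\qquad\B_\infty=\{\bb\in\B:\bb\subset\pp_\Gamma\text{ for some }\Gamma\in\partial Y\}.$$
The set $\B_\infty$ is constructible.

\begin{prop}\label{limit set}
For every $\Gamma\in Y$ the space $\pp_\Gamma$ is a parabolic subalgebra. If $X$ is totally non-spherical, then $\B_\infty$ is not dense in $\B$.
\end{prop}

\begin{proof}
Let $K$ be an algebraically closed field containing $\bar F$. In this proof all Lie algebras are taken over $K$. Let $\Gamma\in Y(K)$. By choosing a curve through $\Gamma$, and replacing its local parameter by a root, we find $h\in\HH(K((t)))$ such that the graph of $\Ad(h)$ tends to $\Gamma$ as $t\to0$. By the Cartan decomposition \cite{IM},
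$$h=a\,\lambda(t)\,b,\qquad a,b\in\G(K[[t]]),$$
where $\lambda$ is a cocharacter defined over $\bar F$. Let $a_0,b_0$ be the values of $a,b$ at $t=0$.

Write $\g=\uu^-\oplus\mathfrak{l}\oplus\uu$ according to the sign of the weights of $\lambda$. Let $\mathbf{P}$ be the parabolic subgroup with Lie algebra $\pp=\mathfrak{l}\oplus\uu$. The graph of $\Ad(\lambda(t))$ tends to the sum of $\uu\oplus0$, $0\oplus\uu^-$ and the diagonal copy of $\mathfrak{l}$. Hence $\pp_\Gamma=\Ad(b_0^{-1})\pp$. This proves the first statement.

Assume now that $\B_\infty$ is dense. Take $K$ to be an algebraic closure of the function field of $\B$. Then there is $\Gamma\in\partial Y(K)$ such that $\pp_\Gamma$ contains the generic point of $\B$. It follows that $\mathbf{P}\neq\G$ and that $\mathbf{P}b_0$ is the generic point of $\mathbf{P}\backslash\G$. We claim that
\begin{equation}\label{radical}
\Ad(a_0)\uu^-\subset\h.
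\end{equation}

Let $\partial$ be a derivation of $K$ over $\bar F$, extended to $K((t))$ coefficient by coefficient. The logarithmic derivative $\ell_\partial(g)=\partial g\cdot g^{-1}$ satisfies
$$\ell_\partial(gg')=\ell_\partial(g)+\Ad(g)\ell_\partial(g').$$
It maps $\HH(K((t)))$ to $\h((t))$ and $\G(K[[t]])$ to $\g[[t]]$, and it vanishes on $\lambda(t)$. Let $w_\partial\in\uu^-[[t]]$ be the $\uu^-$ component of $\ell_\partial(b)$. Since $\Ad(\lambda(t))$ maps $\pp[[t]]$ into itself,
$$z_\partial:=\Ad(a^{-1})\ell_\partial(h)\ \in\ \Ad(\lambda(t))w_\partial+\g[[t]].$$

The constant term of $w_\partial$ is $\ell_\partial(b_0)$ modulo $\pp$. This is the tangent vector to $\mathbf{P}\backslash\G$ at $\mathbf{P}b_0$ defined by $\partial$. In characteristic zero every derivation of the function field of $\mathbf{P}\backslash\G$ extends to $K$. Since the point is generic, these vectors span the tangent space. Hence the $w_\partial$ generate the $K[[t]]$-module $\uu^-[[t]]$.

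Let $y\in\uu^-$. Then $\Ad(\lambda(t))^{-1}y\in t\,\uu^-[[t]]$, so it is a finite sum $\sum tc_\partial w_\partial$ with $c_\partial\in K[[t]]$. Therefore
$$\sum tc_\partial z_\partial\in y+t\,\g[[t]].$$
Applying $\Ad(a)$ gives an element of $\h((t))\cap\g[[t]]=\h[[t]]$ with constant term $\Ad(a_0)y$. This proves \eqref{radical}.

By \eqref{radical}, $\h^\perp$ lies in the proper parabolic subalgebra $\mathfrak{q}=\Ad(a_0)(\uu^-\oplus\mathfrak{l})$. If a regular nilpotent element lies in $\mathfrak{q}$, so does its unique Borel subalgebra. By Proposition \ref{full regular}, every full point of $\B(K)$ is contained in $\mathfrak{q}$, so the full points are not dense. Fullness is a constructible condition, so they are not dense over $\bar F$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable exists}]
Let $\Sigma$ be the union of the Borel subalgebras in the closure of $\B_\infty$. It is Zariski closed because $\B$ is complete. It contains $\pp_\Gamma$ for all $\Gamma\in\partial Y$, because a parabolic subalgebra is the union of its Borel subalgebras.

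The $F$-points of $\B$ are dense. By Proposition \ref{limit set} we can choose a full $\bb\in\B(F)$ outside the closure of $\B_\infty$. By Proposition \ref{full regular}, and since $F$ is infinite, there is an $F$-rational regular nilpotent $\xi\in\bb\cap\h^\perp$. It lies in no other Borel subalgebra, so $\xi\notin\Sigma$. Let $\Omega$ be a compact neighborhood of $\xi$ disjoint from $\Sigma$.

Suppose that the first condition of Definition \ref{def stable} fails for $\Omega$. Then there are $h_s\in H$ tending to infinity in $H/Z$ and $\xi_s\in\Omega$ such that $\Ad(h_s)\xi_s$ stays in a compact set. Pass to a subsequence so that $\xi_s\to\xi'\in\Omega$, the sequence $\Ad(h_s)\xi_s$ converges, and the graphs of $\Ad(h_s)$ converge to some $\Gamma\in Y(F)$. Then $\xi'\in\pp_\Gamma$. As $\xi'\notin\Sigma$, we get $\pp_\Gamma=\g$. So $\Gamma$ is a graph, and $\Ad(h_s)$ converges in $\mathrm{End}(\g)$. But $\Ad$ identifies $H/Z$ with an open subgroup of the $F$-points of the algebraic group $\Ad(\HH)\subset SL(\g)$, hence with a closed subset of $\mathrm{End}(\g)$. This is a contradiction.

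Finally, let $h\in H$ fix $\xi$. Its semisimple part lies in $Z$, and its unipotent part $v\in H$ fixes $\xi$. If $v\neq1$, then $\exp(F\log v)$ is an unbounded subgroup of $H$ fixing $\xi$. This contradicts the previous paragraph, so $h\in Z$.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of Theorem \ref{main}]
Let $\xi$ be given by Theorem \ref{stable exists}, and let $\OO$ be its orbit. By Theorem \ref{Rodier} and the transitivity of $\G_{ad}(F)$, there is $a$ with $c_\OO(\pi^a)\neq0$. The orbit $\OO$ is maximal because it is regular. Part (1) now follows from Theorem \ref{stable implies summand}. Part (2) follows from part (1), since $R_\omega\cong\bigoplus_j\ind_{ZC_j}^H\omega$ and $\Hom_H(\ind_{ZC_j}^H\omega,\sigma)=\sigma^{C_j}$ is non-zero for all large $j$.
\end{proof}

For supercuspidal representations this determines the restriction completely.

\begin{cor}
If the representation $\pi$ in Theorem \ref{main} is supercuspidal, then $\pi^a|_H\cong R_\omega$.
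\end{cor}

\begin{proof}
For large $k$, $\pi^a$ is a direct summand of a representation compactly induced from a character of $Z(\G)(F)K_k$. By Mackey theory, the restriction of the latter to $H$ is a countable sum of representations induced from characters of bounded open subgroups containing $Z$. Each of these is a direct summand of $\ind_Z^H\omega$. So $R_\omega\cong\pi^a|_H\oplus Q$ for some $Q$. Taking a countable sum of copies gives $R_\omega\cong R_\omega\oplus\pi^a|_H$. On the other hand, part (1) of Theorem \ref{main} gives $\pi^a|_H\cong R_\omega\oplus\pi^a|_H$.
\end{proof}

\section{Reductive subgroups and branching laws}\label{s5}

This section verifies the hypothesis of Theorem \ref{main} in the situations of Theorem \ref{branching} and Corollary \ref{galois}. The hypothesis depends only on $(\bar\g,\bar\h)$. So in the two propositions below we work over $\bar F$, with $\G$ semisimple and $\HH$ connected reductive.

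\begin{prop}\label{criterion}
Assume that
\begin{enumerate}
\item $\dim\G x>2\dim\HH x$ for every non-zero nilpotent $x\in\h$,
\item $\dim\G x>2\dim\HH x+2$ whenever $x$ is the differential of a non-trivial cocharacter of $\HH$.
\end{enumerate}
Then $X$ is totally non-spherical.
\end{prop}

\begin{proof}
Suppose not. Let $\mathcal{P}_\alpha$ be the variety of parabolic subalgebras of type $\alpha$. For some $\alpha$ we have $\h\cap\pp\neq0$ for a dense set of $\pp\in\mathcal{P}_\alpha$, and hence for all of them. Since $\h\cap\pp$ is the Lie algebra of an algebraic group, it contains an element $x$ as in (1) or (2). There are countably many $\HH$ orbits of such elements, and $\bar F$ is uncountable. So for one of them $\HH\cdot\mathcal{P}_\alpha^x$ is dense in $\mathcal{P}_\alpha$, where $\mathcal{P}_\alpha^x=\{\pp:x\in\pp\}$.

The variety of Borel subalgebras containing $x$ has dimension $\dim\B-\frac12\dim\G x$ (see \cite{St}), and it maps onto $\mathcal{P}_\alpha^x$. The set $\mathcal{P}_\alpha^x$ is stable under the normalizer $\mathbf{N}\subset\HH$ of the line through $x$. Thus
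$$\dim\B-1\leq\dim\HH/\mathbf{N}+\dim\B-\tfrac12\dim\G x.$$
Now $\dim\HH/\mathbf{N}$ equals $\dim\HH x-1$ if $x$ is nilpotent and $\dim\HH x$ if $x$ is semisimple. In both cases we contradict the assumptions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
Take $\G=\mathrm{Res}_{E/F}\HH$. Then $\bar\h$ is diagonal in $\bar\g=\bar\h^d$, so $\dim\G x=d\dim\HH x$. For non-zero $x\in\bar\h$ we have $\dim\HH x\geq2$, and $\dim\HH x\geq4$ if there is no factor of type $A_1$. Apply Proposition \ref{criterion} and Theorem \ref{main}.
\end{proof}

\begin{prop}\label{classification}
The space $(\G\times\HH)/\Delta\HH$ is totally non-spherical if and only if $(\G,\HH)$ is not exceptional.
\end{prop}

\begin{proof}
Each pair in Definition \ref{def exceptional} gives a spherical variety, and an open orbit is not full. This proves one direction.

For the other, assume that the space is not totally non-spherical and that $\h$ contains no simple ideal of $\g$. Write $\g=\h\oplus\m$, orthogonally for the Killing form. The kernel of the action of $\h$ on $\m$ is an ideal of $\g$, so the action is faithful. For $x\in\h$, embedded diagonally,
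$$\dim(\G\times\HH)x=2\dim\HH x+\mathrm{rank}(\ad x|_\m).$$
By Proposition \ref{criterion}, the differential $x$ of some non-trivial cocharacter has rank at most $2$ on $\m$. It acts by a skew-symmetric operator. After scaling $x$, its non-zero eigenvalues on $\m$ are $1$ and $-1$, each with multiplicity one.

Let $\tor$ be a Cartan subalgebra of $\h$ containing $x$, with Weyl group $W_H$. The two eigenlines have weights $\pm\epsilon$, and all other weights of $\m$ vanish on $x$. Let $x_1,\dots,x_k$ be the $W_H$-conjugates of $x$ up to sign, with corresponding weights $\epsilon_1,\dots,\epsilon_k$. Then $\epsilon_i(x_j)=\delta_{ij}$. Let $\tor_1$ be the span of the $x_i$. Its non-zero weights on $\m$ are the $\pm\epsilon_i$, each with multiplicity one.

Let $R$ be the set of roots of $\h$ which do not vanish on $\tor_1$. As $\tor_1$ is $W_H$-stable, it contains their coroots. So these roots are determined by their restrictions to $\tor_1$, and
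$$\h_1=\tor_1\oplus\bigoplus_{\beta\in R}\h_\beta$$
is an ideal of $\h$. Write $\h=\h_1\oplus\h_2$ orthogonally.

By faithfulness each $\beta\in R$ is a difference of two weights of $\m$. It is not $\pm2\epsilon_i$, since a skew-symmetric operator cannot map $\m_{\mp\epsilon_i}$ onto $\m_{\pm\epsilon_i}$. So $R$ is a subsystem of $B_k=\{\pm\epsilon_i,\pm\epsilon_i\pm\epsilon_j\}$. Its Weyl group is transitive on the pairs $\pm\epsilon_i$. After changing signs, $R$ therefore contains all $\epsilon_i-\epsilon_j$, and it is $A_{k-1}$, $D_k$ or $B_k$.

\textbf{The cases $A_{k-1}$ and $D_k$:} The non-zero weights of $\tor_1$ on $\g$ are the elements of $R\cup\{\pm\epsilon_i\}$, each with multiplicity one. Extend $\tor_1$ to a Cartan subalgebra of $\g$. Each of these weights lifts to a unique root of $\g$. Let $\tilde R$ be the set of lifts, and let $\tilde\epsilon_i$ be the lift of $\epsilon_i$. A root vector of $\h$ of weight $\pm\epsilon_i\pm\epsilon_j$ acts non-trivially on $\m$, so this weight lifts to $\pm\tilde\epsilon_i\pm\tilde\epsilon_j$. Thus $\tilde R$ is a root system of type $A_k$ or $B_k$, respectively.

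Any other root $\gamma$ of $\g$ vanishes on $\tor_1$. By multiplicity one, $\beta\pm\gamma$ is not a root for $\beta\in\tilde R$. So $\tilde R$ is an irreducible component of the root system of $\g$. Let $\g=\g_1\oplus\g_2$ be the corresponding decomposition. Then $\tor_1$ is a Cartan subalgebra of $\g_1$, and $(\g_1,\h_1)$ is $(\mathfrak{sl}_{k+1},\mathfrak{gl}_k)$ or $(\mathfrak{so}_{2k+1},\mathfrak{so}_{2k})$. The algebra $\h_2$ centralizes $\tor_1$ and is orthogonal to it, so $\h_2\subset\g_2$.

\textbf{The case $B_k$:} Here $\h_1=\mathfrak{so}_{2k+1}$. As an $\h_1$-module, $\m$ is the sum of the standard module $V$ and a trivial module. So $\g=\h_1\oplus V\oplus\g_2$, where $\g_2\supset\h_2$ is the centralizer of $\h_1$. The algebra $\g_2$ preserves $V=(\h_1\oplus\g_2)^\perp$. By Schur's lemma it acts on $V$ by scalars, and these are zero by skew-symmetry. Hence $\g_2$ is an ideal, with complementary ideal $\g_1=\h_1\oplus V$.

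If $k=1$, then $\g_1$ has dimension $6$ and $\h_1$ is not an ideal in it, so the pair is $(\mathfrak{so}_4,\mathfrak{so}_3)$. If $k\geq2$, then $\wedge^2V\cong\h_1$ is irreducible and is not isomorphic to $V$. So the bracket on $V$ is a multiple of the standard map $\wedge^2V\to\h_1$. The multiple is non-zero since $\g_1$ is semisimple. Therefore $(\g_1,\h_1)\cong(\mathfrak{so}_{2k+2},\mathfrak{so}_{2k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branching}]
The representation $\pi\otimes\sigma^\vee$ of $G\times H$ is generic. The intersection of $\Delta H$ with the center of $G\times H$ is $\Delta Z$, which acts trivially on it. By Proposition \ref{classification} and Theorem \ref{main}, for suitable $a$ and $b$ the space
$$\Hom_{\Delta H}(\pi^a\otimes(\sigma^b)^\vee,\mathbb{C})=\Hom_H(\pi^a,\sigma^b)$$
is infinite dimensional.
\end{proof}

\section{The main results and the dual group}\label{s6}

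We finish by comparing the two kinds of spaces with the prediction of the dual group.

\subsection{Totally non-spherical spaces}

By $L^2(X)$ we mean the representation of $G$ unitarily induced from the trivial character of $H$. It consists of functions with $\Phi(hg)=\delta(h)\Phi(g)$, where $\delta$ is a positive character that is trivial if $H$ is unimodular.

\begin{proof}[Proof of part (3) of Theorem \ref{main}]
Let $(D_j,\theta_j)$ be given by Proposition \ref{types} for $\pi^a$. Since $\theta_j$ is trivial on $D_j\cap H$, there is $\Phi_j\in L^2(X)$ supported on $HD_j$ with $\Phi_j(hd)=\delta(h)\theta_j(d)$.

The matrix coefficient $g\mapsto(g\Phi_i,\Phi_j)$ is supported on $D_jHD_i$. It vanishes on $D_jhD_i$ unless $h$ intertwines $\theta_j$ with $\theta_i$. So it is zero for $i\neq j$, and it is supported on $ZD_j$ for $i=j$. It follows that the $\Phi_j$ generate pairwise orthogonal subrepresentations of $L^2(X)$, and that the $j$-th one is unitarily induced from the character $1\cdot\theta_j$ of $ZD_j$.

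By the Plancherel theorem for $G/Z$, this subrepresentation is
$$\int^\oplus\rho^{\oplus m_j(\rho)}\,d\mu(\rho),$$
where $\mu$ is the Plancherel measure and $m_j(\rho)$ is the multiplicity of $\theta_j$ in $\rho$. The set where $m_j>0$ is open in the unitary dual and contains $\pi^a$. The representation $\pi^a$ is in the support of $\mu$ because it is tempered, and it is an atom of $\mu$ if it is square integrable. Both claims follow.
\end{proof}

\begin{Remark}\label{dual group}
Knop and Schalke \cite{KS} attach a dual group to any $G$-variety, spherical or not. Assume that $\G$ is split and acts faithfully on a totally non-spherical $X$. The existence of a stable point shows that the generic stabilizer on $T^*X$ is trivial. By \cite{Kn}, $X$ then has the same weight lattice as $\G$, and the invariant moment map factors as $T^*X\to\tor/W_X\to\tor/W$, where $\tor$ is now a Cartan subalgebra of $\g$. The composite is smooth at a regular nilpotent point with trivial stabilizer. Such a point lies over the origin, which forces $W_X=W$. So $G_X^\vee=G^\vee$, and every tempered parameter is predicted to occur. This remark is not used in the proofs.
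\end{Remark}

\subsection{Proof of Theorem \ref{counter}}

Over $E$ the space $X$ becomes $GL_4/GL_2\times GL_2$. So its dual group is $Sp_4\subset SL_4$, with trivial Arthur $SL_2$ (see \cite{Ta}).

The group $F^\times$ has at least four characters of order dividing $2$. Choose one, $\chi$, which is neither trivial nor the character of $E/F$. Let $S_2$ be the standard representation of $SL_2(\mathbb{C})$, and put
$$\phi=S_2\oplus\chi S_2:W_F\times SL_2(\mathbb{C})\to SL_2(\mathbb{C})\times SL_2(\mathbb{C})\subset Sp_4(\mathbb{C}).$$
The two summands are irreducible, symplectic and not isomorphic. So $\phi$ is discrete as a parameter into $G_X^\vee$.

The pure inner forms of $G$ are the groups $A^\times/F^\times$, where $A$ is a central simple algebra of degree $4$. The points of the corresponding form of $X$ are the embeddings $E\to A$. By the Skolem--Noether theorem they form one orbit, whose stabilizer $H_A$ is the centralizer of $E$.

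If $A$ is a division algebra, the packet of $\phi$ is empty because $\phi$ is reducible. Otherwise $A=M_2(Q)$, where $Q$ is a quaternion algebra, possibly split. Let $\tau$ be the Steinberg representation of $Q^\times$, which is the trivial representation if $Q$ is a division algebra. The packet consists of the representation $\tau\times\chi\tau$, induced from the parabolic subgroup $P$ with Levi factor $Q^\times\times Q^\times$. It remains to prove the following.

\begin{prop}
For both choices of $Q$ we have $\Hom_{H_A}(\tau\times\chi\tau,\mathbb{C})=0$.
\end{prop}

\begin{proof}
Realize $A^\times$ as the automorphism group of the $Q$-module $U=Q\otimes_FE\cong M_2(E)$. Let $j\in E\setminus F$ satisfy $j^2\in F$. Then $H_A\cong GL_2(E)$ is the centralizer of $j$, and the flag variety of $P$ is the set of $Q$-submodules $\ell\subset U$ with $\dim_F\ell=4$.

The intersection $\ell\cap j\ell$ is a module over $M_2(E)$, so its $F$-dimension is $0$ or $4$. This gives two $H_A$ orbits.
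\begin{enumerate}
\item The submodules with $U=\ell\oplus j\ell\cong\ell\otimes_FE$. The stabilizer is $Q^\times$, embedded diagonally in the Levi factor.
\item The submodules with $\ell=j\ell$, which are the simple $M_2(E)$-submodules of $U$. The stabilizer is a Borel subgroup of $GL_2(E)$, and its image in the Levi factor is $E^\times\times E^\times$.
\end{enumerate}

By the filtration by orbits \cite{BZ}, a non-zero invariant functional gives a non-zero functional on $\tau\otimes\chi\tau$ which transforms by a positive character under $\Delta Q^\times$ or under $E^\times\times E^\times$. Both $\tau$ and $\chi\tau$ have trivial central character. Hence the positive character is trivial on $F^\times$, respectively on $F^\times\times F^\times$, and so it is trivial.

In the first case we get $\chi\tau\cong\tau^\vee\cong\tau$, which is false since $\chi\neq1$.

In the second case both $\tau$ and $\chi\tau$ are $E^\times$-distinguished. If $Q$ is split, then $\tau$ is not. Indeed, the compact group $E^\times/F^\times$ acts transitively on $\mathbb{P}^1(F)$, so it has no invariants in $\tau=C^\infty(\mathbb{P}^1(F))/\mathbb{C}$. If $Q$ is a division algebra, then $\chi\tau$ is not, since its restriction to $E^\times$ is the non-trivial character $\chi\circ N_{E/F}$.
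\end{proof}

This proves Theorem \ref{counter}. A discrete parameter into $Sp_4$ is an atom of the natural measure on tempered parameters. So Conjecture 16.5.1 of \cite{SV} would make some member of the packet of $\phi$ a subrepresentation of the $L^2$ space of a pure inner form of $X$, and such a member would be distinguished.

\end{document}
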